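\documentclass[prd,twocolumn,floatfix,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm,booktabs}

\begin{document}
\title{Radiative decays of the charmed mesons from flavor-interference sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive QCD sum rules for the radiative decays of the charmed mesons which involve no quark potential or constituent mass. The interference between photon emission from the charm quark and from the light antiquark sums to a pure number, for any charm mass and any meson spin, with all multipoles included. In the heavy quark limit we obtain three sum rules for the three amplitudes of the $P\to S\gamma$ transitions. They relate these amplitudes to the Isgur-Wise functions and the $D^*D\gamma$ coupling, and we check the two spin-dependent ones at one loop in chiral perturbation theory. The widths tabulated in the modified Godfrey-Isgur model supply only 42\% of the interference sum rule and none of the $M2$ sum rule. Assuming that the lowest $P$ wave states dominate, we estimate branching ratios of about $2\%$ for $D_2^{*0}\to D^{*0}\gamma$, $4\%$ for $D_1(2420)^0\to D^0\gamma$ and $2\times10^{-3}$ for $D_2^{*0}\to D^0\gamma$, with a strong cancellation in the charged $E1$ amplitudes.
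\end{abstract}
\maketitle

\section{Introduction}

More than a dozen charmed mesons have been observed since 1976, but radiative data exist only for the ground state $D^*$~\cite{PDG}. The decays of the excited states are hard to compute. The light antiquark is relativistic, and the photon wavelength is comparable to the size of the meson. Three kinds of approach have been followed.

\begin{itemize}
\item {\it Quark models.} Li and Chen~\cite{LC} computed the $E1$ and $M1$ widths in a screened version of the Godfrey-Isgur (GI) model~\cite{GI}, following Refs.~\cite{GM,CS}. They predicted branching ratios of order $10^{-2}$ for several channels, including $D_2^{*0}\to D^{*0}\gamma$ and $D_3^{*0}\to D_2^{*0}\gamma$. Their transition operator is nonrelativistic. It makes every neutral $E1$ width 9.7 times the charged one, and it overestimates $D^{*+}\to D^+\gamma$ by a factor of seven. Relativistic currents are used in Refs.~\cite{GR,BM,OBM}, the most recent of which finds changes of about 30\% under variations of the model parameters. Cancellations between the two quark contributions in the $c\bar s$ system are stressed in Refs.~\cite{BM,OBM}.

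\item {\it Heavy quark symmetry and light-cone sum rules.} K\"orner, Pirjol and Schilcher~\cite{KPS} showed that the charm quark part of the $E1$ amplitude is fixed by an Isgur-Wise function, and they pointed out the importance of $M2$ radiation. They took the light quark part from a quark model. That part has also been estimated with light-cone sum rules~\cite{LCSR}.

\item {\it Dispersive sum rules.} Chow and Pirjol~\cite{CP} applied the Cabibbo-Radicati sum rule to heavy mesons. It is quadratic in the light quark amplitudes, and for a given charge radius it limits an individual width only from above.
\end{itemize}

In this work we obtain relations that are \emph{linear} in the light quark amplitudes, and so constrain both their size and their sign. The main results are Eq.~(\ref{eq:width}), valid at finite charm mass, and Eqs.~(\ref{eq:I})--(\ref{eq:III}), valid in the heavy quark limit. We have not found them in the literature.

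The tools are old. The algebra of null-plane dipole operators is described in Ref.~\cite{null}. The closest precedent for our finite mass relation is the Pagels-Harari sum rule for Compton scattering on pions~\cite{PH}, which also exploits the absence of a leading $t$-channel exchange. Our heavy quark relations are electromagnetic counterparts of the sum rules of Voloshin~\cite{Vol} and Uraltsev~\cite{Ura}.

The sum rules are derived and checked in Sec.~II. In Sec.~III we test the published widths and give new estimates, which require further approximations. Section~IV is a summary.

\section{Sum rules for the radiative decays}

\subsection{Formalism for radiative decays}

For any four-vector we write $x^\pm=x^0\mp x^3$, so that $M^2=P^+P^--P_\perp^2$. For a conserved flavor current $V_f^\mu$ and $i=1,2$, we define
\begin{equation}
\{Q_f,\,{\cal D}_f^i,\,{\cal V}_f^i\}=\int d^4x\,\delta(x^+)\,\{V_f^+,\,x^iV_f^+,\,V_f^i\}.
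\end{equation}
Translation invariance and current conservation give $[{\cal D}_f^i,P^+]=0$ and
\begin{equation}
[{\cal D}_f^i,P^j]=i\delta^{ij}Q_f,\qquad \frac{i}{2}[P^-,{\cal D}_f^i]={\cal V}_f^i .
\label{eq:cons}
\end{equation}

Let $\bm K$ and $\bm J$ generate boosts and rotations. The boost $K_3$ rescales $V^+$ and $\delta(x^+)$ oppositely. The generators
\begin{equation}
B_1=K_1+J_2,\qquad B_2=K_2-J_1
\end{equation}
leave $V^+$ and $x^+$ fixed and shift $x^i$ by a multiple of $x^+$. Therefore ${\cal D}_f^i$ is invariant under $K_3$, $B_1$ and $B_2$.

The transverse position of the meson is $R^i=B_i/P^+$, with $[R^i,P^j]=i\delta^{ij}$. The internal dipole operator
\begin{equation}
d_f^i={\cal D}_f^i-Q_fR^i
\end{equation}
commutes with $P^+$, $P^j$, $B_j$ and $K_3$. It is thus a matrix acting only on the species and helicity of the hadronic state.

We take the second relation in Eq.~(\ref{eq:cons}) between states $H$ and $X$ with equal $P^+$ and $P_\perp=0$. With covariant normalization on the left and unit normalization on the right,
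\begin{equation}
\langle X|V_f^i(0)|H\rangle=i\Delta_X\langle X|d_f^i|H\rangle ,
\end{equation}
where $\Delta_X=M_X^2-M_H^2$. The momentum transfer has only a minus component and is lightlike. The matrix elements of $d_f$ are therefore the complete real photon amplitudes, including recoil, retardation and all multipoles.

With $d_{\pm1}=\mp(d^1\pm id^2)/\sqrt2$, let $A_\lambda=\langle X,\lambda+1|d_{+1}|H,\lambda\rangle$ for the electromagnetic current. Two-body phase space gives
\begin{equation}
\Gamma(X\to H\gamma)=\frac{4\alpha k^3}{2J_X+1}\sum_\lambda|A_\lambda|^2,\qquad k=\frac{\Delta_X}{2M_X}.
\label{eq:Gamma}
\end{equation}
Within one multiplet of spin $J$, $d_f$ is the anomalous magnetic moment~\cite{null},
\begin{equation}
\bm d_f=\Big(\frac{\mu_f}{J}-\frac{Q_f}{M_H}\Big)\bm J\times\hat{\bm z},
\label{eq:el}
\end{equation}
where $\mu_f$ is the magnetic moment at $\lambda=J$.

We use the currents $V_c^\mu=\bar c\gamma^\mu c$ and $V_q^\mu=\bar d\gamma^\mu d-\bar u\gamma^\mu u$, so that $Q_c=Q_q=1$ for a $c\bar u$ meson. Their amplitudes are called $a_c$ and $a_q$. For neutral and charged mesons,
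\begin{equation}
A^0=\tfrac23(a_c-a_q),\qquad A^+=\tfrac13(2a_c+a_q).
\label{eq:charge}
\end{equation}
Equation~(\ref{eq:charge}) assumes isospin symmetry and omits the photon coupling to a closed light quark loop, which cancels in the SU(3) limit. It is needed only to express the sum rules in terms of widths.

\subsection{Sum rules at finite charm mass}

In the gauge where the plus component of the gluon field vanishes, $V_q^+$ is built from the independent light quark fields. Both $V_c^+$ and $V_c^i$ are built from the independent charm fields and the transverse gluon field. The canonical commutation relations then give
\begin{equation}
[{\cal D}_q^i,{\cal D}_c^j]=0,\qquad [{\cal D}_q^i,{\cal V}_c^j]=0 .
\label{eq:comm}
\end{equation}
For two currents of the same flavor the second commutator does not vanish. It is the structure-dependent seagull term of Compton scattering~\cite{BCG}. This is why we consider the interference.

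We make two assumptions. First, closed charm loops are dropped, as they are in the quark models. Second, the commutators can be evaluated by inserting physical states, with no subtraction constant. The same assumption underlies the Cabibbo-Radicati and Gerasimov-Drell-Hearn (GDH)~\cite{GDH} sum rules. It is well motivated here, because there is no seagull term and the leading Regge trajectories couple to the pair $V_qV_c$ only through a closed charm loop.

By Eq.~(\ref{eq:cons}), the second commutator is equivalent to
\begin{equation}
[{\cal D}_q^i,[M^2+P_\perp^2,{\cal D}_c^j]]=0 .
\end{equation}
We have $[P_\perp^2,{\cal D}_c^j]=-2iP^j$, so the $P_\perp^2$ term contributes $2\delta^{ij}$. Since $R^i$ commutes with $M^2$ and ${\cal D}_f^j$, we obtain
\begin{equation}
[d_q^i,[M^2,d_c^j]]=-2\delta^{ij},\qquad [d_q^i,d_c^j]=0 .
\label{eq:alg}
\end{equation}

For any meson $|H,\lambda\rangle$, define
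\begin{equation}
u_X^\pm=-{\rm Re}\big[\langle X|d_{q,\pm1}|H,\lambda\rangle^*\langle X|d_{c,\pm1}|H,\lambda\rangle\big].
\end{equation}
Taking the expectation value of the trace of the first relation in Eq.~(\ref{eq:alg}), and of $[d_{q,+1}^\dagger,d_{c,+1}]=0$, gives
\begin{equation}
\sum_X\Delta_X(u_X^++u_X^-)=2,\qquad \sum_Xu_X^+=\sum_Xu_X^- .
\label{eq:two}
\end{equation}
The sums include $H$ itself, the states below it, and the continuum. Combining the two relations, we have for any constant $\Delta'$
\begin{equation}
\sum_X(\Delta_X+\Delta')u_X^+=2+\sum_X(\Delta'-\Delta_X)u_X^- .
\label{eq:ladder}
\end{equation}

To express the first relation in terms of widths, we sum it over a set $\cal H$ of mesons containing $n_{\cal H}$ spin states. Transitions within $\cal H$ cancel in pairs because $\Delta_X$ is antisymmetric. The two photon helicities contribute equally by parity. Equation~(\ref{eq:charge}) gives
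\begin{equation}
-a_qa_c=\tfrac12(A^0)^2(1-x)(1+2x),\qquad x=A^+/A^0 ,
\end{equation}
where $x$ is real for each multipole of a narrow state. Using Eq.~(\ref{eq:Gamma}), we arrive at
\begin{equation}
\sum\pm\frac{(2J+1)M\,\Gamma^0}{k^2}\,(1-x)(1+2x)=4\alpha\,n_{\cal H}.
\label{eq:width}
\end{equation}
The sum runs over all multipoles of all decays into $\cal H$ (upper sign) and out of $\cal H$ (lower sign). Here $J$ and $M$ belong to the decaying state, $\Gamma^0$ is the neutral partial width, and the continuum is understood as an integral. For ${\cal H}=\{D,D^*\}$ the right-hand side is $16\alpha$.

Finally, $|a_c+a_q|^2\ge0$ implies
\begin{equation}
|A^0|^2\ \ge\ \tfrac{16}{9}\,u ,
\label{eq:floor}
\end{equation}
or $(1-x)(1+2x)\le9/8$. Any share of the sum rule carried by a channel therefore sets a lower limit on its neutral width, however the amplitude is divided between the two quarks.

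\subsection{Sum rules in the heavy quark limit}

For $m_c\to\infty$ the charm spin decouples, and a meson is specified by its light cloud, of spin and parity $j^P$. In this subsection $d$ stands for $d_q$.

The current $O=\bar h_{v'}h_v(0)$ changes the heavy quark velocity from $v=(1,\bm 0)$ to $v'=\Lambda v$. It contains no light fields, so $[{\cal D}_q^i,O]=0$. We choose $\Lambda$ in the group generated by $K_3$ and $B_i$, and use it to define the moving states. Since ${\cal D}_q^i$ is invariant, it has the same matrix $d^i$ at both velocities.

Inserting complete sets of states then shows that $d^i$ commutes with the matrix of $O$. The entries of that matrix are the Isgur-Wise functions, that is, the overlaps of a boosted and an unboosted cloud. To first order in the boost they are given by the Lorentz generators of the cloud~\cite{Ura,LOR}. Hence
\begin{equation}
[K_3,d^i]=0,\qquad [B_j,d^i]=0 ,
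\label{eq:boost}
\end{equation}
where $\bm K$ and $\bm J$ now act on the cloud alone.

The polar vector $\bm K$ connects the ground state $\frac12^-$ only to $\frac12^+$ and $\frac32^+$ states. Its matrix elements are the zero recoil Isgur-Wise functions $\tau_j$~\cite{IW}. In spherical components, the transitions to $\frac32^+$ are
\begin{align}
\langle\pm\tfrac32|K_{\pm1}|\pm\tfrac12\rangle&=\sqrt3\,\tau_{3/2},\nonumber\\
\langle\pm\tfrac12|K_{\pm1}|\mp\tfrac12\rangle&=\tau_{3/2},\nonumber\\
\langle\pm\tfrac12|K_3|\pm\tfrac12\rangle&=\sqrt2\,\tau_{3/2},\nonumber\\
\langle\pm\tfrac32|d_{\pm1}|\pm\tfrac12\rangle&=\sqrt3\,e_{3/2}+m_{3/2},\nonumber\\
\langle\pm\tfrac12|d_{\pm1}|\mp\tfrac12\rangle&=e_{3/2}-\sqrt3\,m_{3/2}.
\label{eq:me}
\end{align}
The last two lines define the $E1$ amplitude $e_{3/2}$ and the $M2$ amplitude $m_{3/2}$. The transitions to $\frac12^+$ are $\bm K=\tau_{1/2}\bm\sigma$ and $d_{\pm1}=e_{1/2}\sigma_{\pm1}$, with $\langle\mp\frac12|\sigma_{\mp1}|\pm\frac12\rangle=\pm\sqrt2$. Within the ground state,
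\begin{equation}
\bm B=\tfrac12\bm\sigma\times\hat{\bm z},\qquad \bm d=\mu\,\bm\sigma\times\hat{\bm z},
\end{equation}
where $\mu$ is the light quark moment measured in $D^*\to D\gamma$. In the notation of Ref.~\cite{Amu}, $\mu=\beta/2$. Below, $\sum$ runs over all excitations, $\omega$ is the excitation energy, and real parts are understood for the continuum. We now evaluate three matrix elements.

(a) In the state $|+\frac12\rangle$, Eq.~(\ref{eq:boost}) gives $\langle d_{+1}^\dagger B_{+1}\rangle=\langle B_{-1}^\dagger d_{-1}\rangle$. The ground state contributes $\mu$ to the right-hand side, so
\begin{align}
&\sum\sqrt3\,\tau_{3/2}(\sqrt3\,e_{3/2}+m_{3/2})=\mu\nonumber\\
&\quad+\sum\big[\tau_{3/2}(e_{3/2}-\sqrt3\,m_{3/2})+2\tau_{1/2}e_{1/2}\big].
\label{eq:a}
\end{align}

(b) Between $\langle+\frac12|$ and $|-\frac12\rangle$, the products $K_3d_{+1}$ and $d_{+1}K_3$ have opposite values, as follows from $d_{+1}^\dagger=-d_{-1}$. Since they must also be equal, each vanishes:
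\begin{equation}
\sum\big[\tau_{3/2}(e_{3/2}-\sqrt3\,m_{3/2})-\tau_{1/2}e_{1/2}\big]=0 .
\label{eq:b}
\end{equation}

(c) The center of the meson lies at $\bm B/M$ from the heavy quark, so $\bm d_c=-\bm B/M$ at leading order. This agrees with the charm amplitude of Ref.~\cite{KPS}. We insert it in the first relation of Eq.~(\ref{eq:two}) with $\Delta_X=2M\omega$. The $M2$ terms cancel between the two helicities.

Together with the solution of Eqs.~(\ref{eq:a}) and (\ref{eq:b}), this gives
\begin{align}
\sum\omega\,(2\tau_{3/2}e_{3/2}+\tau_{1/2}e_{1/2})&=\frac12,\label{eq:I}\\
\sum(\tau_{3/2}e_{3/2}-\tau_{1/2}e_{1/2})&=\frac{\mu}{4},\label{eq:II}\\
\sum\tau_{3/2}m_{3/2}&=\frac{\mu}{4\sqrt3}.\label{eq:III}
\end{align}
There is one sum rule for each independent $P\to S\gamma$ amplitude. No expansion in the light quark velocity or in the number of colors has been made.

\subsection{Checks of the sum rules}

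Consider first a nonrelativistic quark of mass $m_q$, with radial dipole integral $r$. Then $e_j=r/3$ and $\tau_j=m_qr/3$, and Eq.~(\ref{eq:I}) is the Thomas-Reiche-Kuhn sum rule. Expanding the Pauli term $\mu\,\bm\sigma\times\hat{\bm z}\,e^{i\omega z}$ gives $m_{3/2}=\sqrt3\mu\omega e_{3/2}/2$. Equation~(\ref{eq:III}) then follows from Eq.~(\ref{eq:I}).

The pion cloud provides a relativistic check. In Cartesian form, Eqs.~(\ref{eq:a}) and (\ref{eq:b}) read $\langle[K_1,d^2]\rangle=-i\mu\sigma_3$ and $\langle[K_3,d^1]\rangle=0$. Their terms linear in $m_\pi$ come from soft charged pions, which couple to the cloud through $(g/f)\,\bm\sigma\cdot\bm\nabla\pi$, with $f\simeq132$ MeV.

Let the pion have unit charge, momentum $\bm q$ and velocity $\bm v=\bm q/\omega$. Acting with $K_i=i\omega\,\partial/\partial q_i$ on the cloud wave function $ig\,\bm\sigma\cdot\bm v/f$ gives $K_i$. The contact and pion pole graphs give $d^i$:
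\begin{align}
K_i&=-\frac gf\big[\sigma_i-(\bm\sigma\cdot\bm v)v_i\big],\nonumber\\
d^i&=-\frac{g}{f\omega}\Big[\sigma_i+\frac{v_i(\sigma_3-\bm\sigma\cdot\bm v)}{1-v_3}\Big].
\end{align}
We integrate with the measure $d^3q/[(2\pi)^32\omega]$. With $C=ig^2/(2\pi^2f^2)$, the angular integrations give
\begin{align}
\langle[K_1,d^2]\rangle&=C\sigma_3\!\int\! dq\,v^2\Big[\frac12-\frac{v^2}{3}+\frac{1-v^2}{2v}\,{\rm artanh}\,v\Big],\nonumber\\
\langle[K_3,d^1]\rangle&=C\sigma_2\!\int\! dq\,v^2\Big[1-\frac{2v^2}{3}\Big].
\end{align}
The terms linear in $m_\pi$ of the integrals of $v^2$, $v^4$ and $v(1-v^2)\,{\rm artanh}\,v$ are $-\pi m_\pi/2$, $-3\pi m_\pi/4$ and $\pi m_\pi/2$, respectively. The second commutator therefore has no linear term, as required. The first gives
\begin{equation}
\delta\mu=-\frac{g^2m_\pi}{8\pi f^2},
\end{equation}
which is the known one-loop correction to the $D^*D\gamma$ coupling~\cite{Amu}.

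\section{Numerical results and discussions}

All numbers below follow from closed formulas. We use the masses 1.867, 2.009, 2.343, 2.412, 2.422, 2.461 and 2.763 GeV for $D$, $D^*$, $D_0^*(2300)$, $D_1(2430)$, $D_1(2420)$, $D_2^*$ and $D_3^*$~\cite{PDG}. The spin averages of the $1S$ and $1P$ levels give $\omega=0.456$ GeV, $\Delta=2.005$ GeV$^2$ and a photon momentum $k_0=0.413$ GeV.

The data give $\Gamma(D^{*+}\to D^+\gamma)=1.33$ keV. Isospin symmetry of the $D^*D\pi$ coupling, with $P$ wave phase space, gives $\Gamma(D^{*0}\to D^0\gamma)\simeq20$ keV. With the usual opposite signs of $A^0$ and $A^+$, Eqs.~(\ref{eq:Gamma}) and (\ref{eq:charge}) yield $\mu=1.13$ GeV$^{-1}$ and a charm moment $\mu_c=0.21$ GeV$^{-1}$. From lattice QCD we take $\tau_{3/2}=0.526(23)$ and $\tau_{1/2}=0.296(26)$~\cite{BWP}.

\subsection{Test of the published widths}

\begin{table}[t]
\caption{Share $\eta$ of the sum rule (\ref{eq:width}) supplied by the listed transitions. Here $W=\sum\pm(2J+1)M\Gamma^0/k^2$. The model entries use the masses and widths tabulated in Ref.~\cite{LC}.\label{tab:test}}
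\begin{tabular}{lcccc}
\toprule
Input & $\cal H$ & Other states & $W$ & $\eta$\\
\midrule
Modified GI~\cite{LC} & $1S$ & $1P$ & 0.095 & 0.39\\
GI~\cite{GM} & $1S$ & $1P$ & 0.093 & 0.38\\
Modified GI~\cite{LC} & $1P$ & $1S,2S,1D$ & 0.337 & 0.45\\
Charmonium data & $1S$ & $1P$ & 0.082 & $0.79(8)$\\
\bottomrule
\end{tabular}
\end{table}

The $E1$ formula of Refs.~\cite{LC,GM} assigns the fraction $y=m_q/(m_q+m_c)=0.119$ of the mass to the light antiquark. It gives $x=-0.321$ and
\begin{equation}
(1-x)(1+2x)=\tfrac92\,y(1-y)=0.472 .
\end{equation}
The resulting shares of the sum rule are listed in Table~\ref{tab:test}. For ${\cal H}=1S$, the other tabulated decays, from the $2P$, $2S$ and $3S$ states, add 0.04 and bring the total to 0.42.

The same test can be applied to charmonium if annihilation is neglected, so that the quark and antiquark lines act as different flavors. The factor $(1-x)(1+2x)$ is then $9/8$. The measured $E1$ widths of $\chi_{c0,1,2}$ and $h_c$ are about 0.15, 0.29, 0.38 and 0.46 MeV~\cite{PDG}, and they supply 80\% of the sum rule.

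The neutral and charged widths of Ref.~\cite{LC} can thus both be right only if nearly 60\% of the sum rule comes from channels which that calculation omits. Most of the deficit can be traced to $x$. Keeping the neutral widths and setting the charged $E1$ amplitudes to zero would raise the $1P$ share from 0.39 to 0.82. Moreover, a pure $E1$ description contributes nothing to Eq.~(\ref{eq:III}), whose right-hand side is measured to be nonzero.

\subsection{Electric transitions}

From here on we assume that the lowest states dominate the sums. The results are estimates, not consequences of the sum rules alone.

\begin{itemize}
\item {\it $P\to S\gamma$ processes.} Let the lowest $P$ wave doublets supply a common fraction $\eta$ of Eqs.~(\ref{eq:I})--(\ref{eq:III}), and denote the magnitude of the charm amplitude by $h_j=\tau_j/M$. Solving the three equations gives
\begin{align}
e_{3/2}h_{3/2}&=\frac{\eta}{3\Delta}\Big(1+\frac{\mu\omega}{2}\Big)=0.209\,\eta\ {\rm GeV}^{-2},\nonumber\\
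e_{1/2}h_{1/2}&=\frac{\eta}{3\Delta}(1-\mu\omega)=0.081\,\eta\ {\rm GeV}^{-2},\nonumber\\
\frac{m_{3/2}}{e_{3/2}}&=\frac{\sqrt3\,\mu\omega}{2+\mu\omega}=0.355 .
\label{eq:sol}
\end{align}
We have replaced $2M\omega$ by $\Delta$, so that the normalization agrees with the finite mass sum rule.

Two relations that we have not used test this solution. In the static limit with $\eta=1$, it gives $e_{3/2}=0.87$, $m_{3/2}=0.31$ and $e_{1/2}=0.60$ GeV$^{-1}$. Saturated by the same states, the GDH sum rule for the light current reads
\begin{align}
(\sqrt3e_{3/2}+m_{3/2})^2={}&(e_{3/2}-\sqrt3m_{3/2})^2\nonumber\\
&+2e_{1/2}^2+2\mu^2 .
\end{align}
Its two sides are $3.3(3)$ and $3.4(1)$ GeV$^{-2}$, where the errors come from $\tau_j$.

For a large number of colors, each side is also a lower limit on $\langle r^2\rangle/3$, where $\langle r^2\rangle$ is the light quark mean square radius~\cite{CP}. The solution gives 10 GeV$^{-2}$ for the radius, which coincides with the vector dominance value $6/m_\rho^2$. Agreement this close must be partly accidental. The larger radius used in Ref.~\cite{CP}, 13 GeV$^{-2}$, would allow $\eta\lesssim1.14$. In view of this and of charmonium, we take $\eta=1.0\pm0.2$.

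The widths are
\begin{equation}
\Gamma=4\alpha k^3\big[c_E\,{\cal E}^2+c_M(k/k_0)^2{\cal M}^2\big],
\label{eq:final}
\end{equation}
where $c_E$ and $c_M$ are the spin symmetry factors of Table~\ref{tab:P} (see Ref.~\cite{KPS} for $j=\frac32$). The factor $k/k_0$ restores the $M2$ threshold behavior. From Eq.~(\ref{eq:charge}),
\begin{align}
{\cal E}^0&=\tfrac23(e_j+h_j), & {\cal M}^0&=\tfrac23m_{3/2},\nonumber\\
{\cal E}^+&=\tfrac13(e_j-2h_j), & {\cal M}^+&=\tfrac13m_{3/2}.
\end{align}
The mass in $h_j$ is ambiguous at this order. We use $M=1.97$ GeV and vary it from 1.6 to 2.4 GeV. The central amplitudes are $e_{3/2}=0.783$, $h_{3/2}=0.267$, $e_{1/2}=0.536$ and $h_{1/2}=0.150$ GeV$^{-1}$.

The results are given in Table~\ref{tab:P}. With total widths of 47.3 and 31.3 MeV, the branching ratios of $D_2^{*0}\to D^{*0}\gamma$ and $D_1(2420)^0\to D^0\gamma$ are $(1.6\text{--}2.9)\%$ and $(2.6\text{--}4.8)\%$. Both widths are about twice those of Ref.~\cite{LC}. The reason is Eq.~(\ref{eq:floor}), which together with Eq.~(\ref{eq:sol}) gives
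\begin{align}
\Gamma(D_2^{*0}\to D^{*0}\gamma)&\ge0.75\,\eta\ {\rm MeV},\nonumber\\
\Gamma(D_1^0\to D^0\gamma)&\ge0.86\,\eta\ {\rm MeV},
\end{align}
for any values of $\tau_{3/2}$ and $M$.

In the charged mesons the two quark contributions nearly cancel. For $j=\frac32$ the ratio of neutral to charged $E1$ widths is about 70, and it exceeds 20 in all four variations, compared with 9.7 in Refs.~\cite{LC,GM}.
\end{itemize}

\begin{table*}[t]
\caption{Estimated $1P\to1S\gamma$ widths in keV. The ranges come from varying $\eta$ and $M$ one at a time. They do not include violations of heavy quark spin symmetry, unequal saturation of the three sum rules, or the large widths of the last three states. The axial states of Ref.~\cite{LC} are matched by their $^1P_1$ content, which is $2/3$ for the narrow $j=\frac32$ state.\label{tab:P}}
\begin{tabular}{lccccccc}
\toprule
Process & $c_E$ & $c_M$ & $k$ (MeV) & Present, $c\bar u$ & Present, $c\bar d$ & Ref.~\cite{LC}, $c\bar u/c\bar d$ & Ref.~\cite{KPS}, $c\bar u$\\
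\midrule
$D_2^*\to D^*\gamma$ & 1 & 3/5 & 410 & 1030 (740--1370) & 24 (7--75) & 577 / 60 & 309\\
$D_2^*\to D\gamma$ & 0 & 2/5 & 522 & 91 (58--135) & 23 (15--34) & & 181\\
$D_1(2420)\to D\gamma$ & 2/3 & 0 & 491 & 1130 (820--1490) & 16 (0--68) & 533 / 55 & 245\\
$D_1(2420)\to D^*\gamma$ & 1/3 & 1 & 378 & 300 (215--405) & 15 (7--32) & 155 / 16 & 161\\
\midrule
$D_0^*(2300)\to D^*\gamma$ & 1 & 0 & 310 & 180 (130--240) & 5 (0--16) & 275 / 29 & \\
$D_1(2430)\to D\gamma$ & 1/3 & 0 & 483 & 230 (160--310) & 7 (0--20) & 255 / 26 & \\
$D_1(2430)\to D^*\gamma$ & 2/3 & 0 & 369 & 205 (150--270) & 6 (0--18) & 290 / 30 & \\
\bottomrule
\end{tabular}
\end{table*}

\begin{itemize}
\item {\it $D_2^*\to D^*\gamma$ at finite charm mass.} Equation~(\ref{eq:ladder}) with $H=D^*$ and $\lambda=1$ gives a check that uses the physical states. The lowest state of helicity two is $D_2^*$. We choose $\Delta'=1.8$ GeV$^2$, so that the $P$ wave states of helicity zero nearly drop out.

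Two terms remain on the right. The $D$ meson has $u^-=\mu\mu_c=0.24$ GeV$^{-2}$ and $\Delta_X=-0.55$ GeV$^2$. For $D^*$ itself we equate the diagonal moments to the transition moments, and Eq.~(\ref{eq:el}) gives $u^-=0.18$ GeV$^{-2}$. Hence
\begin{equation}
u^+(D_2^*)\simeq\frac{2+1.8\times0.42+0.55\times0.24}{2.02+1.8}=0.76\ {\rm GeV}^{-2}.
\end{equation}
The heavy quark solution gives $\sqrt3h_{3/2}(\sqrt3e_{3/2}+m_{3/2})=0.76$ GeV$^{-2}$ for the same quantity. By Eq.~(\ref{eq:floor}), the helicity-two amplitude alone then contributes at least 0.54 MeV to the neutral width, with no lattice input. The corresponding part of the width in Ref.~\cite{LC} is 0.35 MeV.

\item {\it $D\to P\gamma$ processes.} We repeat this step with $H=D_2^*$ and $\lambda=2$. The lowest state of helicity three is $D_3^*$, with $\Delta_X=1.58$ GeV$^2$. Taking $\Delta'$ to be the mean position of the helicity-one strength above the $1P$ level, we find, in GeV units,
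\begin{equation}
u^+(D_3^*)\simeq\frac{2+0.76\,(\Delta'+2.02)+\Delta'w}{1.58+\Delta'} .
\end{equation}
Here $w$ is the contribution of the $1P$ states. In the heavy quark limit it is the magnetic moment of the $\frac32^+$ cloud divided by $M$. This moment is unknown, so we vary it from zero to the nonrelativistic value $2\mu$, which gives $0\le w\le0.9$ GeV$^{-2}$. We vary $\Delta'$ from 0.85 to 1.7 GeV$^2$, between the $2S$ and $1D$ levels.

The result is $u^+(D_3^*)=1.5\text{--}2.0$ GeV$^{-2}$, against 0.60 GeV$^{-2}$ in Ref.~\cite{LC}. Equation~(\ref{eq:floor}) then gives $\Gamma(D_3^{*0}\to D_2^{*0}\gamma)\gtrsim0.25$ MeV from this helicity alone. With the measured total width of 66 MeV, the branching ratio is at least about $0.4\%$.
\end{itemize}

\subsection{Magnetic transitions}

Equation~(\ref{eq:III}) shows that the $M2$ amplitudes cannot be neglected once $D^*\to D\gamma$ occurs at its observed rate. When the lowest states dominate, the ratio $m_{3/2}/e_{3/2}$ in Eq.~(\ref{eq:sol}) depends only on the measured product $\mu\omega$.

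\begin{itemize}
\item {\it Neutral mesons.} The pure $M2$ decay $D_2^{*0}\to D^0\gamma$ is absent from Ref.~\cite{LC}. We find a branching ratio of about $2\times10^{-3}$. Most of the dependence on $\eta$ and $M$ cancels in the ratio
\begin{equation}
\frac{\Gamma(D_2^{*0}\to D^0\gamma)}{\Gamma(D_2^{*0}\to D^{*0}\gamma)}=0.07\text{--}0.10 ,
\end{equation}
whereas the estimates of Ref.~\cite{KPS} give 0.6. This ratio is therefore a clear test.

\item {\it Charged mesons.} Since the $E1$ amplitude is suppressed, $M2$ radiation supplies about 40\% of $D_2^{*+}\to D^{*+}\gamma$ and 75\% of $D_1(2420)^+\to D^{*+}\gamma$ at the central values. The decays $D_2^{*+}\to D^+\gamma$ and $D_2^{*+}\to D^{*+}\gamma$ should have comparable rates.
\end{itemize}

\section{Summary}

The charm and light quark currents commute on the null plane. We have used this fact to derive sum rules for the complete real photon amplitudes of the charmed mesons. Equations~(\ref{eq:two}) and (\ref{eq:width}) hold at finite charm mass for mesons of any spin. In the heavy quark limit, Eqs.~(\ref{eq:I})--(\ref{eq:III}) constrain all three $P\to S\gamma$ amplitudes. The derivation uses canonical commutators, neglects closed charm loops and assumes the absence of subtractions. The spin-dependent relations reproduce the known chiral correction to the $D^*D\gamma$ coupling.

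These relations apply to any calculation of the widths, and the GI and modified GI tables supply less than half of the interference sum rule. Saturation by the lowest states gives larger neutral widths for the narrow $P$ wave mesons, strongly suppressed charged $E1$ amplitudes, and an $M2$ amplitude tied to $D^*\to D\gamma$.

The absolute widths obtained in this way are uncertain by 30\% or more. We have not predicted the decays of the radial excitations, and the $D^*\to D\gamma$ widths are an input. A measurement of $D_2^*\to D^{(*)}\gamma$ and $D_1(2420)\to D^{(*)}\gamma$ in both charge states would determine directly the main $P$ wave contribution to Eq.~(\ref{eq:width}).

\end{document}
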